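\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tsb}{\overline{\bf 27}}

\begin{document}

\begin{center}
{\Large\bf Exact Leptophobia from Radiative Kinetic Mixing in the $E_6$SSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scans of toy models have suggested that radiative gauge kinetic mixing in the $E_6$SSM can neither make a $Z'$ leptophobic nor greatly change its dilepton rate. We find the exact one-loop range of the mixing between hypercharge and $U(1)_\eta$ for any number of vector-like split multiplets from the ${\bf 27}+\tsb$ and the ${\bf 78}$, with arbitrary masses. This gives a necessary and sufficient condition on the unified coupling and scale for exact leptophobia to be attainable. With superpartners at 5 TeV and unification at $10^{16}$ GeV it reads $\alpha_U^{-1}\le 6.4$. We then prove that an exactly leptophobic, perturbatively unified solution also exists at two loops, with the top and exotic Yukawa couplings included. If the ${\bf 78}$ is not used, the leptonic branching fraction instead has a spectrum-independent floor. We also show that one of the models previously scanned already suppresses the dilepton rate by a factor of at least 50.
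\end{abstract}

\section{Introduction and Background}

The $E_6$SSM~\cite{KMN} extends the MSSM to three complete ${\bf 27}$'s of $E_6$, with one or two new neutral gauge bosons near the TeV scale~\cite{HR}. The strongest limits on these bosons come from dilepton searches and therefore depend on their leptonic charges. Group theory alone does not fix those charges, because incomplete multiplets below the unification scale generate gauge kinetic mixing (GKM) with hypercharge~\cite{Holdom,dACQ}. If the usual mixing parameter of the $\eta$ model reaches $\delta=-1/3$, the $Z'$ decouples from the Standard Model (SM) leptons.

Whether the renormalization group equations (RGEs) can produce this value is an old question. Babu, Kolda and March-Russell~\cite{BKM} came close, reaching $|\delta|=0.29$ with two pairs of doublets from the ${\bf 78}$ and one pair of color triplets from the ${\bf 27}+\tsb$. Rizzo~\cite{R98} enumerated the 68 spectra that unify perturbatively when all new fields lie at the weak scale. He found $-0.286\le\delta\le0.250$, so that none is leptophobic. He later studied the same spectra with both new $U(1)$'s light and concluded that GKM changes the dilepton rate by less than an order of magnitude~\cite{R12}. At two loops, Cho, Maru and Yotsutani~\cite{CMY} found that the spectrum of Ref.~\cite{BKM} does not unify for exotic masses of 4--7 TeV without further threshold corrections. Phenomenological studies of the leptophobic $Z'$~\cite{CNY,ACFF}, which is now the target of a dedicated search~\cite{CMS}, choose the mixing by hand.

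In this paper we treat all spectra at once and allow the extra fields to have any masses. Larger multiplicities are then compatible with perturbativity, as is familiar from the messengers of gauge mediation~\cite{GR}. Our main observation is that the mixing generated by a multiplet is bounded by its contribution to the running of the SM couplings. The total of these contributions is fixed by the data. The resulting bounds are attained, and they allow $\delta=-1/3$.

Section 2 sets up the RGEs and the $Z'$ couplings. In Section 3 we derive the range of $\delta$ and the condition for leptophobia, and in Section 4 the consequences for dilepton rates. Section 5 contains the two-loop construction. Our conclusions, and the limits of the analysis, are given in Section 6.

\section{Analysis I: RGEs and $Z'$ Couplings}

We work under the following assumptions.
\begin{itemize}
\item Three ${\bf 27}$'s, with the standard embedding, and all superpartners are present above a common scale $\mu$, at which the $Z'$ couplings are evaluated.
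\item Any finite number of vector-like SM multiplets from ${\bf 27}+\tsb$'s and ${\bf 78}$'s may be added, with any masses between $\mu$ and $M_U$.
\item At $M_U$ all gauge couplings equal $\alpha_U$ and there is no GKM.
\item As in Ref.~\cite{R12}, the mixing angle $\theta$ between the two $Z'$'s is free, $Z$--$Z'$ mass mixing is neglected, and the $Z'$ decays only to SM fermions.
\end{itemize}
We abbreviate
\begin{equation}
a=\alpha_U^{-1},\qquad \tau=\frac1{2\pi}\ln\frac{M_U}{\mu},\qquad A_i=\alpha_i^{-1}(\mu),
\end{equation}
with $\alpha_1$ GUT normalized. For numerical examples we take $\mu=5$ TeV and
\begin{equation}
(A_1,A_2,A_3)=(56.4,\ 31.6,\ 12.9). \label{inputs}
\end{equation}
These values follow by one-loop SM running from the inputs used at $M_Z$ in Ref.~\cite{R12}: $\alpha_s=0.1186$, $\alpha^{-1}=127.957$ and $\sin^2\theta_w=0.2315$.

Let $\psi=2\sqrt6\,Q_\psi$ and $\chi=2\sqrt{10}\,Q_\chi$ be the usual integer charges, and define
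\begin{equation}
\eta=\frac{5\psi-3\chi}{4},\qquad I=\frac{\psi+\chi}{8},\qquad X=\frac{\eta-2Y}{5},
\end{equation}
where $Q_{em}=T_3+Y$. Up to normalization, $X$ is the only combination of $Y,\eta,I$ that vanishes on both $L$ and $e^c$. The form $G(v,v')=\frac13\Tr_{\bf 27}(vv')$ equals ${\rm diag}(5/3,\,60,\,1)$ in the basis $(Y,\eta,I)$.

Table~\ref{tab} lists every multiplet that carries SM charges. Those from the ${\bf 78}$ lie in the $SU(5)$ representations ${\bf 5}(3,-3)$, ${\bf 10}(0,4)$, ${\bf 10}(-3,-1)$, their conjugates, and ${\bf 24}(0,0)$, where $(\psi,\chi)$ is shown in parentheses.

\begin{table}[t]
\centering
\begin{tabular}{llcccc|ccccc}
\hline\hline
 & Field & $SU(3)\times SU(2)$ & $Y$ & $\eta$ & $I$ & $b_1$ & $b_2$ & $b_3$ & $c$ & $\sigma$\\
\hline
${\bf 27}$ & $Q$ & $(3,2)$ & $1/6$ & 2 & 0 & $1/5$ & 3 & 2 & 4 & 8\\
 & $u^c$ & $(\bar3,1)$ & $-2/3$ & 2 & 0 & $8/5$ & 0 & 1 & $-8$ & 4\\
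 & $e^c$ & $(1,1)$ & 1 & 2 & 0 & $6/5$ & 0 & 0 & 4 & 0\\
 & $L,H$ & $(1,2)$ & $-1/2$ & $-1$ & $\pm1/2$ & $3/5$ & 1 & 0 & 2 & 2\\
 & $d^c,h^c$ & $(\bar3,1)$ & $1/3$ & $-1$ & $\pm1/2$ & $2/5$ & 0 & 1 & $-2$ & 2\\
 & $H^c$ & $(1,2)$ & $1/2$ & $-4$ & 0 & $3/5$ & 1 & 0 & $-8$ & 4\\
 & $h$ & $(3,1)$ & $-1/3$ & $-4$ & 0 & $2/5$ & 0 & 1 & 8 & 0\\
\hline
${\bf 78}$ & $\phi$ & $(1,2)$ & $1/2$ & 6 & 0 & $3/5$ & 1 & 0 & 12 & 0\\
 & $D$ & $(3,1)$ & $-1/3$ & 6 & 0 & $2/5$ & 0 & 1 & $-12$ & 4\\
 & $Q'$ & $(3,2)$ & $1/6$ & $-3$ & $\pm1/2$ & $1/5$ & 3 & 2 & $-6$ & 10\\
 & $U'$ & $(\bar3,1)$ & $-2/3$ & $-3$ & $\pm1/2$ & $8/5$ & 0 & 1 & 12 & 0\\
 & $E'$ & $(1,1)$ & 1 & $-3$ & $\pm1/2$ & $6/5$ & 0 & 0 & $-6$ & 2\\
 & $V$ & $(3,2)$ & $-5/6$ & 0 & 0 & 5 & 3 & 2 & 0 & 12\\
 & $T$ & $(1,3)$ & 0 & 0 & 0 & 0 & 2 & 0 & 0 & 4\\
 & $O$ & $(8,1)$ & 0 & 0 & 0 & 0 & 0 & 3 & 0 & 4\\
\hline\hline
\end{tabular}
\caption{SM non-singlets in the ${\bf 27}$ and the ${\bf 78}$. The last five columns refer to a field together with its conjugate, except for the real fields $T$ and $O$. The $b_i$ are the contributions to the one-loop beta functions, $c=\Tr(Y\eta)$, and $\sigma=2b_2+\frac43b_3-\Tr(XY)$.}
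\label{tab}
\end{table}

We absorb the couplings into the abelian gauge field and write its kinetic term as $-K(F_{\mu\nu},F^{\mu\nu})/16\pi$. Here $K$ is a positive symmetric form on the span of $Y,\eta,I$. It is the matrix version of $\alpha^{-1}$, and $K(Y,Y)=\frac53A_1$. Its one-loop RGE is known to be linear~\cite{dACQ,FMPS}, with solution
\begin{equation}
K(v,v')=(a+9\tau)\,G(v,v')+\sum_r w_r\Tr_r(vv'),\qquad
w_r=\frac1{2\pi}\sum_{\rm copies}\ln\frac{M_U}{m}. \label{K}
\end{equation}
The first sum runs over the types $r$ of extra multiplet, and $m$ is the mass of a given copy. Every set of weights $w_r\ge0$ can be realized, by taking at least $w_r/\tau$ copies of each type. The five parameters $\delta_{1,2,3}$ and $\lambda_{\chi,\psi}$ of Ref.~\cite{R12} follow from Gram--Schmidt orthogonalization of $(Y,\chi,\psi)$ with respect to $K$, so no numerical integration is needed.

The mass matrix produced by SM singlet vacuum values annihilates $Y$. A massive boson therefore couples to $\sqrt{4\pi/K(v,v)}\;v$ for some generator $v$ with $K(v,Y)=0$. As $\theta$ varies, $v$ passes through every direction in this plane. The plane is specified by two numbers,
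\begin{equation}
\delta=-\frac{K(\eta,Y)}{6K(Y,Y)},\qquad \zeta=\frac{K(I,Y)}{K(Y,Y)},
\end{equation}
of which $\delta$ is the $\eta$-model parameter of Ref.~\cite{R98}. Neither depends on the SM singlets. One value of $\theta$ gives a leptophobic boson if and only if
\begin{equation}
\epsilon\equiv-\frac{K(X,Y)}{K(Y,Y)}=\frac65\Big(\delta+\frac13\Big)
\end{equation}
vanishes. If $U(1)_I$ is broken at the high scale, the same condition makes the single remaining $Z'$ leptophobic.

To see how $\epsilon$ controls the leptonic branching fraction, write $v=xX+v_eY+(2v_L+v_e)I$. The charges of $e^c$ and $L$ are then $v_e$ and $v_L$, and those of $Q,u^c,d^c$ are
\begin{equation}
v_Q=\frac x3+\frac{v_e}6,\qquad v_u=\frac23(x-v_e),\qquad v_d=-\frac x3+\frac56v_e+v_L .
\end{equation}
For one lepton flavor, $B_\ell=(v_e^2+v_L^2)/(3\Omega)$, where
\begin{align}
\Omega(v)&=6v_Q^2+3v_u^2+3v_d^2+2v_L^2+v_e^2 \nonumber\\
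&=\frac73\Big(x-\frac{11v_e+6v_L}{14}\Big)^2+\frac{22v_e^2+24v_ev_L+32v_L^2}{7}. \label{Omega}
\end{align}
The last quadratic form has eigenvalues $2$ and $40/7$. The condition $K(v,Y)=0$ reads $\epsilon x=(1+\zeta)v_e+2\zeta v_L$. For $\epsilon\ne0$ we eliminate $x$ and maximize $\Omega$ on the circle $v_e^2+v_L^2=1$, which gives
\begin{equation}
7p^2+6\le\frac1{\min_\theta B_\ell}\le7p^2+\frac{120}7,\qquad
p^2=\Big(\frac{1+\zeta}{\epsilon}-\frac{11}{14}\Big)^2+\Big(\frac{2\zeta}{\epsilon}-\frac37\Big)^2. \label{Bmin}
\end{equation}

\section{Analysis II: General Spectra}

Unification of the SM couplings requires
\begin{equation}
\sum_r w_rb_i(r)=N_i,\qquad (N_1,N_2,N_3)=(A_1-a-9\tau,\ A_2-a-3\tau,\ A_3-a). \label{N}
\end{equation}
These equations have a solution if and only if all $N_i\ge0$, since the $b_i$ are non-negative and $e^c$, $T$ and $O$ each contribute to only one of them. We assume $N_i\ge0$ from now on. By Eq.~(\ref{K}),
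\begin{equation}
\delta=-\frac1{10A_1}\sum_r w_r\,c(r). \label{deltaw}
\end{equation}

Every row of Table~\ref{tab} satisfies
\begin{gather}
c\le20b_1,\qquad c\le\tfrac{10}3b_1+10b_2+\tfrac{20}3b_3, \label{up}\\
-c\le30b_1,\qquad -c\le\tfrac{40}3b_1+\tfrac{20}3b_3,\qquad -c\le5b_1+5b_2+10b_3. \label{down}
\end{gather}
The second inequality in Eq.~(\ref{up}) is the statement $\sigma\ge0$. Multiplying by $w_r$, summing, and using Eq.~(\ref{N}), we obtain $-\delta_-\le\delta\le\delta_+$, where
\begin{align}
A_1\delta_-&=\min\big\{2N_1,\ \tfrac13N_1+N_2+\tfrac23N_3\big\},\nonumber\\
A_1\delta_+&=\min\big\{3N_1,\ \tfrac43N_1+\tfrac23N_3,\ \tfrac12N_1+\tfrac12N_2+N_3\big\}. \label{range}
\end{align}

Both endpoints are attained. To show this it is enough to solve Eq.~(\ref{N}) with fields that all saturate one and the same inequality. Put $\bar N=\frac35N_2+\frac25N_3$. For the lower endpoint there are two cases.
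\begin{itemize}
\item If $N_1<\bar N$, take $(w_\phi,w_h)=(N_1/\bar N)(N_2,N_3)$, and supply the rest of $N_2$ and $N_3$ with $T$ and $O$. This saturates the first inequality in Eq.~(\ref{up}).
\item If $N_1\ge\bar N$, take $(w_\phi,w_h)=(N_2,N_3)$, and supply the rest of $N_1$ with $e^c$. This saturates the second.
\end{itemize}
For the upper endpoint use $\{D,T,O\}$ if $N_1\le\frac25N_3$, use $\{D,H^c,T\}$ if $\frac25N_3\le N_1\le\bar N$, and use $\{D,H^c,E'\}$ if $N_1\ge\bar N$. In each case Eq.~(\ref{N}) gives non-negative weights, and the three sets saturate the three inequalities in Eq.~(\ref{down}) in turn. Finally, the solutions of Eq.~(\ref{N}) form a convex set on which $\delta$ is linear. Hence \emph{the attainable values of $\delta$ are exactly the interval $[-\delta_-,\delta_+]$}.

Imposing $\delta_-\ge1/3$ gives our main one-loop result. \emph{A unified spectrum with an exactly leptophobic $Z'$ exists if and only if}
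\begin{equation}
\boxed{\ \alpha_U^{-1}\le\min\Big\{\frac56A_1-9\tau,\ \ \frac12A_2+\frac13A_3-3\tau\Big\}\ } \label{crit}
\end{equation}
For the inputs (\ref{inputs}), the right side is $6.9$, $6.4$ and $5.4$ at $M_U=5\times10^{15}$, $10^{16}$ and $2\times10^{16}$ GeV, respectively.

As a check, consider the 64 non-minimal models of Refs.~\cite{R98,R12}. They have $\mu=M_Z$, $\tau=5.298$, $a=3.134$ and $(N_1,N_2,N_3)=(\frac85,2,1)\tau$, so that $A_1=59.29$. Equation~(\ref{range}) gives $-0.286\le\delta\le0.250$, which is the range found by enumeration in Ref.~\cite{R98}. Those models miss leptophobia because the right side of Eq.~(\ref{crit}) is below 2 when all thresholds are placed at $M_Z$.

The simplest leptophobic example uses only the two types of field selected in Ref.~\cite{BKM}. Take the inputs (\ref{inputs}) with $a=6.65$ and $9\tau=40.35$, corresponding to $\alpha_U=0.15$ and $M_U=8.6\times10^{15}$ GeV. Then $(N_1,N_2,N_3)=(9.4,\,11.5,\,6.25)$, and Eq.~(\ref{N}) is solved by $w_\phi=11.5$ and $w_h=6.25$. These weights are supplied by three $\phi$ pairs at $3.0\times10^5$ GeV and two $h$ pairs at $2.5\times10^7$ GeV. Equation~(\ref{deltaw}) gives
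\begin{equation}
\delta=-\frac{12(11.5)+8(6.25)}{564}=-\frac13 .
\end{equation}
Here $K(X,X)=188$, so the $Z'$ couples to $0.26\,X$. The unified coupling $\alpha_U$ is less than half that of the 64 models just discussed.

\section{Analysis III: Dilepton Rates}

In the narrow width approximation the dilepton rate is proportional to
\begin{equation}
R(v)=\frac{f_u(v_Q^2+v_u^2)+f_d(v_Q^2+v_d^2)}{K(v,v)}\,B_\ell ,
\end{equation}
where $f_{u,d}>0$ are parton luminosities. When Eq.~(\ref{crit}) holds, $R$ can vanish. When it fails, $\epsilon\ge\frac65(\frac13-\delta_-)>0$. Every row of Table~\ref{tab} also obeys $|\Tr(YI)|\le\frac56b_1+\frac12b_2+\frac23b_3$, so that
\begin{equation}
|\zeta|\le\frac{5N_1+3N_2+4N_3}{10A_1}.
\end{equation}
Equation~(\ref{Bmin}) then gives a positive floor on $B_\ell$ that is valid for all spectra and all $\theta$.

\medskip\noindent{\it Spectra without the ${\bf 78}$.} The rows belonging to the ${\bf 27}$ satisfy the inequalities $c\le\frac{10}3b_1+\frac{20}3b_3$ and $|\Tr(YI)|\le b_2+b_3$. Summing as before,
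\begin{equation}
\epsilon\ge\frac25\,\frac{3a+9\tau-2A_3}{A_1},\qquad |\zeta|\le\frac35\,\frac{N_2+N_3}{A_1}.
\end{equation}
With the inputs (\ref{inputs}), leptophobia is then impossible at any $\alpha_U$ once $M_U>4\times10^{11}$ GeV. Suppose that $a\ge4$ and $\tau\ge4.4$, the latter meaning $M_U\ge5.1\times10^{15}$ GeV. Then $\epsilon>0.182$ and $|\zeta|<0.248$, and Eq.~(\ref{Bmin}) yields
\begin{equation}
B_\ell>\frac1{350}
\end{equation}
for any number of split ${\bf 27}+\tsb$'s, any singlets and any $\theta$. For comparison, the unmixed $\eta$ model has $B_\ell=1/27$.

\medskip\noindent{\it A large suppression among the 68 models.} The model labeled $(4,4,1)$ in Ref.~\cite{R12} is that of Ref.~\cite{BKM}, with $w_\phi=2\tau$ and $w_h=\tau$. We use the values $\tau=5.298$ and $a=3.134$ that follow from the conventions of Ref.~\cite{R12}. Equation~(\ref{K}) gives
\begin{equation}
K(Y,Y)=98.81,\qquad K(Y,\eta)=32\tau=169.5,\qquad K(\eta,\eta)=60a+924\tau=5083 .
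\end{equation}
One allowed direction is therefore $v=\eta-1.716\,Y$. It has $K(v,v)=4792$ and
\begin{equation}
(v_Q,v_u,v_d,v_L,v_e)=(1.714,\ 3.144,\ -1.572,\ -0.142,\ 0.284),\qquad B_\ell=6.15\times10^{-4}.
\end{equation}
The unmixed $\eta$ boson has charges $(2,2,-1,-1,2)$ and $K(\eta,\eta)=60A_1=3557$. Relative to it, $u\bar u$ production is multiplied by $1.19$, $d\bar d$ production by $0.80$, and $B_\ell$ by $1/60.2$. The rate thus falls by a factor between 50 and 76, whatever the parton densities.

Ref.~\cite{R12} quotes 5.62 fb as the largest unmixed rate for its benchmark. The $(4,4,1)$ rate must then drop below 0.12 fb, whereas the minimum quoted there for all 68 models is 1.08 fb. Our result is in line with the loss of search reach found for this model in Ref.~\cite{R98}. A possible source of the difference is that the $Z'$ coupling formula of Ref.~\cite{R12} contains $Y/2$, which halves the mixing if $Y$ is read from its table of charges. We have not established that this is the cause.

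\medskip\noindent{\it Enhancement.} By contrast, the possible increase in the rate is limited for every spectrum. Equation~(\ref{Omega}) implies $\Omega\ge3(2v_Q^2+v_u^2+v_d^2)+(v_e^2+v_L^2)$. The inequality of arithmetic and geometric means then gives
\begin{equation}
R\le\max(f_u,f_d)\,\frac{\Omega(v)}{36K(v,v)}.
\end{equation}
Split $v=v_\parallel+v_\perp$ into parts along $Y$ and in the $\chi$--$\psi$ plane. A SM family fills $SU(5)$ multiplets, so $\Omega(v)=2G(v_\parallel,v_\parallel)+\Omega(v_\perp)$. In the $G$-orthonormal basis $(Q_\chi,Q_\psi)$, the form $\Omega$ has diagonal entries $11/8$ and $5/8$ and off-diagonal entry $5/\sqrt{960}$. Its largest eigenvalue is $1+1/\sqrt6<1.41$.

Next put $k_0=a+9\tau$. The form $P=K-k_0G$ is non-negative, with $P(Y,Y)=N_1G(Y,Y)$ and $P(v,Y)=-k_0G(v,Y)$. The Cauchy--Schwarz inequality for $P$ gives
\begin{equation}
K(v,v)\ge k_0\Big[G(v_\perp,v_\perp)+\frac{A_1}{N_1}G(v_\parallel,v_\parallel)\Big],
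\end{equation}
with $v_\parallel=0$ if $N_1=0$. For $a\ge4$ and $\tau\ge4.4$ we have $A_1/N_1>4$, and hence $\Omega\le1.41K(v,v)/k_0$. The unmixed $\chi$ boson has $R_\chi=(f_u+5f_d)/(330A_1)$. For $f_u\ge f_d$ it follows that
\begin{equation}
\frac R{R_\chi}\le\frac{13A_1}{k_0}\,\frac{f_u}{f_u+5f_d}<\frac{17f_u}{f_u+5f_d}.
\end{equation}
This bound is not sharp, but it is below 10 whenever $f_d\ge0.15f_u$.

\section{Analysis IV: Leptophobia at Two Loops}

Two-loop terms matter at the couplings required by Eq.~(\ref{crit}), and Ref.~\cite{CMY} shows that they can spoil a one-loop solution. We now prove that a leptophobic solution of the two-loop equations exists. Fix the inputs (\ref{inputs}) and set
\begin{equation}
a=4,\qquad \tau=4.4 .
\end{equation}
The extra matter consists of $n_\phi=3$ pairs of $\phi$, $n_h=2$ pairs of $h$, $n_e=1$ pair of $e^c$ and $n_O=1$ octet. Each type has one mass and no Yukawa couplings. The three ${\bf 27}$'s have the usual superpotential
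\begin{equation}
W=y_tQ_3u^c_3H^c_3+S\sum_{i=1}^3\big(\lambda_iH_iH_i^c+\kappa_ih_ih_i^c\big),
\end{equation}
where $S$ is the $SO(10)$ singlet of one ${\bf 27}$. We allow any values $|y_t|\le0.9$ and $|\lambda_i|,|\kappa_i|\le0.3$ at $\mu$.

We will show that \emph{for every $k$ with $|k|\le0.8$, the four masses can be chosen between $\mu$ and $M_U$ so that the couplings unify exactly, take the values (\ref{inputs}) at $\mu$, and satisfy $K(X,Y)=k$ there.} The choice $k=0$ is exact leptophobia. The freedom in $k$ can absorb a finite matching correction of up to this size.

Let $s=\ln(M_U/\mu_R)/2\pi\in[0,\tau]$, where $\mu_R$ is the running scale. The two-loop gauge RGEs~\cite{MV}, including GKM~\cite{FMPS}, can be written in the NSVZ form~\cite{NSVZ}. For $SU(j)$ with $j=2,3$, define $F_j=\alpha_j^{-1}+(j/2\pi)\ln\alpha_j$. Then
\begin{gather}
\frac{dF_j}{ds}=\sum_r b_j(r)(1+\gamma_r)-3j,\qquad
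\frac{dK(v,v')}{ds}=\sum_r(1+\gamma_r)\Tr_r(vv'), \label{rge2}\\
\gamma_r=\frac1\pi\Big[C_3(r)\alpha_3+C_2(r)\alpha_2+q_r^TK^{-1}q_r\Big]-\frac{{\cal Y}_r}{16\pi^2}. \label{gamma}
\end{gather}
This form differs from the expanded one only at three loops. The sums run over the active fields, $C_j$ is the quadratic Casimir, and $q_r$ is the vector of abelian charges. An unpaired field of a ${\bf 27}$ contributes half the entry in Table~\ref{tab}. The Yukawa terms are
\begin{gather}
{\cal Y}_{Q_3}=2y_t^2,\qquad {\cal Y}_{u_3^c}=4y_t^2,\qquad {\cal Y}_{H_i}=2\lambda_i^2,\qquad {\cal Y}_{H_i^c}=2\lambda_i^2+6y_t^2\delta_{i3},\nonumber\\
{\cal Y}_{h_i}={\cal Y}_{h_i^c}=2\kappa_i^2,\qquad {\cal Y}_S=\sum_i(4\lambda_i^2+6\kappa_i^2).
\end{gather}
The Yukawa couplings run at one loop, as is appropriate at this order: $d\ln y/ds$ equals $\pi$ times the sum of the three $\gamma_r$ at the vertex $y$.

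We solve this boundary value problem by a fixed point argument. Let ${\cal S}$ be the closed convex set of continuous trial functions $(\alpha_2^{-1},\alpha_3^{-1},K)$ on $[0,\tau]$ that satisfy
\begin{equation}
4+(A_j-4)\frac s\tau\le\alpha_j^{-1}(s)\le A_j,\qquad K(s)\ge(4+8.68s)\,G, \label{set}
\end{equation}
the last as an inequality between quadratic forms. Given a trial function, we compute the $\gamma_r$, choose the masses to meet the boundary conditions, and integrate Eq.~(\ref{rge2}). We must check that the masses exist and that the result lies in ${\cal S}$ again.

\medskip\noindent{\it (i) The Yukawa couplings remain bounded.} Run them upward in $t=\ln(\mu_R/\mu)/16\pi^2\le0.1751$. On ${\cal S}$ we have $\frac{16}3g_3^2>5.19$ and $3g_2^2>1.19$. Let $\Lambda=\max_i\lambda_i^2$. As long as $y_t^2\le0.81$, $\kappa_i^2\le0.09$ and $\Lambda\le0.3$,
\begin{gather}
\frac{d\ln|y_t|}{dt}\le6(0.81)+0.3-5.19-1.19<0,\qquad
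\frac{d\ln|\kappa_i|}{dt}\le11(0.09)+6(0.3)-5.19<0,\nonumber\\
\frac{d\Lambda}{dt}\le2\Lambda\big[8\Lambda+9(0.09)+3(0.81)-1.19\big]=\Lambda(16\Lambda+4.1).
\end{gather}
Integrating the last inequality from $\Lambda\le0.09$ gives $1/\Lambda>3.4$. The three bounds therefore hold up to $M_U$. In particular, $\gamma_r\ge-0.035$ for all fields, and $\gamma_r\ge0$ for the extra ones.

\medskip\noindent{\it (ii) The two-loop terms from the ${\bf 27}$'s are bounded.} Define $\Gamma_i=\sum b_i(r)\gamma_r$ and $\Gamma_\sigma=\sum\sigma(r)\gamma_r$, summed over the three ${\bf 27}$'s only. Let $\Delta_i$ and $\Delta_\sigma$ be their integrals over $[0,\tau]$.

With $\alpha'=1/(4+8.68s)$, Eq.~(\ref{set}) implies $0\le q_r^TK^{-1}q_r\le\alpha'\,q_r^TG^{-1}q_r$. The quantity $q^TG^{-1}q=\frac35Y^2+\frac1{60}\eta^2+I^2$ equals $1/12$ for $Q$, $1/3$ for the other colored fields, $5/12$ for the other doublets, and $2/3$ for $e^c$. Integrating the bounds (\ref{set}) gives
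\begin{equation}
\int_0^\tau\alpha_3\,ds\le\frac{4.4}{8.9}\ln\frac{12.9}4<0.579,\qquad
\int_0^\tau\alpha_2\,ds<0.330,\qquad \int_0^\tau\alpha'ds<0.272 . \label{ints}
\end{equation}
Table~\ref{tab2} collects the consequences. The upper bounds use Eq.~(\ref{ints}) and drop the Yukawa terms. The lower bounds use $\alpha_j\ge1/A_j$, drop the abelian term, and give the Yukawa couplings the largest values allowed by step (i).

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline\hline
 & $\pi\times$ gauge part, at most & $-16\pi^2\times$ Yukawa part & $\Gamma(s)\ge$ & range of $\Delta$\\
\hline
$\Gamma_1$ & $6\alpha_3+\frac94\alpha_2+\frac{15}4\alpha'$ & $\frac{26}5y_t^2+\sum_i(\frac65\lambda_i^2+\frac45\kappa_i^2)$ & 0.135 & $[0.59,1.67]$\\
$\Gamma_2$ & $6\alpha_3+\frac{27}4\alpha_2+\frac94\alpha'$ & $6y_t^2+2\sum_i\lambda_i^2$ & 0.173 & $[0.76,2.01]$\\
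$\Gamma_3$ & $12\alpha_3+\frac94\alpha_2+\frac94\alpha'$ & $4y_t^2+2\sum_i\kappa_i^2$ & 0.294 & $[1.29,2.65]$\\
$\Gamma_\sigma$ & $32\alpha_3+18\alpha_2+10\alpha'$ & $28y_t^2+\sum_i(6\lambda_i^2+2\kappa_i^2)$ & 0.789 & $[3.47,8.66]$\\
\hline\hline
\end{tabular}
\caption{Two-loop contributions of the three ${\bf 27}$'s. The bounds hold on all of ${\cal S}$ and are rounded outward.}
\label{tab2}
\end{table}

\medskip\noindent{\it (iii) The boundary conditions determine admissible masses.} If the extra fields of type $r$ decouple at $s=s_r$, their weight is now
\begin{equation}
w_r=n_r\int_0^{s_r}(1+\gamma_r)\,ds . \label{w2}
\end{equation}
The three ${\bf 27}$'s have $\sum\sigma=36$, while $\sigma=0$ for $\phi$, $h$ and $e^c$. Integrating Eq.~(\ref{rge2}) therefore gives the sum rule
\begin{equation}
\Big[2F_2+\tfrac43F_3-K(X,Y)\Big]_{s=0}^{s=\tau}=12\tau+\Delta_\sigma+4w_O .
\end{equation}
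At $s=0$ we have $K(X,Y)=4G(X,Y)=-8/3$. To reach the values (\ref{inputs}), $F_2$ must increase by $26.942$ and $F_3$ by $8.341$. The four conditions at $\mu$ are thus
\begin{align}
4w_O&=9.539-\Delta_\sigma-k, & w_h+3w_O&=8.341-\Delta_3,\nonumber\\
w_\phi&=13.742-\Delta_2, & \tfrac65w_e+\tfrac35w_\phi+\tfrac25w_h&=12.8-\Delta_1 . \label{four}
\end{align}
Eliminating $w_\phi$ and $w_h$, the last of these becomes
\begin{equation}
\tfrac65w_e=1.218-\Delta_1+\tfrac35\Delta_2+\tfrac25\Delta_3+\tfrac65w_O .
\end{equation}
For $|k|\le0.8$, Table~\ref{tab2} now gives
\begin{equation}
0.01<w_O<1.72,\qquad 0.5<w_h<7.1,\qquad 11.7<w_\phi<13.0,\qquad 0.4<w_e<4.2 .
\end{equation}
In every case $0<w_r<n_r\tau$. Since $\gamma_r\ge0$, Eq.~(\ref{w2}) has a unique solution $s_r\in(0,\tau)$, which depends continuously on the trial function.

\medskip\noindent{\it (iv) The new trajectory lies in ${\cal S}$.} Integrate Eq.~(\ref{rge2}) from the unified values, using the trial $\gamma_r$ and these thresholds. By step (i), $dK/ds\ge9(0.965)G\ge8.68\,G$, which is the required bound on $K$.

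The average slope of $F_3$ on $[0,\tau]$ is $8.341/4.4=1.90$. Its actual slope exceeds 2 while $h$ or $O$ is active, and afterwards lies between 0 and $16.5/4\pi<1.32$. Likewise the average slope of $F_2$ is $26.942/4.4=6.12$. Its actual slope exceeds $6.17$ while $\phi$ is active, and afterwards lies between 3 and $3+15/4\pi<4.2$.

Each $F_j$ is therefore increasing, which gives $\alpha_j^{-1}\le A_j$. The difference between $F_j$ and its chord first rises and then falls, and it vanishes at both ends, so $F_j$ lies above its chord. Since $\alpha_j^{-1}$ is an increasing concave function of $F_j$, it too lies above its chord. This completes the verification of Eq.~(\ref{set}).

\medskip
We have constructed a continuous map of ${\cal S}$ into itself. Its image consists of functions with fixed initial values and uniformly bounded slopes, and so is relatively compact in the uniform norm. By Schauder's theorem the map has a fixed point. The fixed point solves the coupled gauge and Yukawa RGEs, and by Eq.~(\ref{four}) it meets all the boundary conditions. This proves the claim.

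Along this solution no gauge coupling exceeds $\alpha_U=1/4$, and $|\gamma_r|<0.24$ for every field. The 64 non-minimal models of Refs.~\cite{R98,R12} have $\alpha_U=0.32$ already at one loop. The proof is unchanged if vector-like SM singlets without Yukawa couplings are added, since they only increase $K$ and do not enter Eq.~(\ref{four}). It also holds with $U(1)_\eta$ as the only new factor, since dropping $I$ can only decrease $q^TG^{-1}q$.

\section{Summary and Conclusions}

We have replaced the scan over 68 $E_6$SSM spectra by the exact one-loop range of $\delta$, Eq.~(\ref{range}), for arbitrary vector-like matter from the ${\bf 27}+\tsb$ and the ${\bf 78}$. Part of the conclusion of Ref.~\cite{R12} survives in this general setting. The enhancement of the dilepton rate is bounded, and without the ${\bf 78}$ the leptonic branching fraction can fall by little more than an order of magnitude. With the ${\bf 78}$ the suppression can be complete. Radiative mixing alone can give an exactly leptophobic $Z'$ precisely when Eq.~(\ref{crit}) holds, and such a solution also exists for the two-loop RGEs.

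These results have some limits. Exact leptophobia imposes one relation among the logarithms of the heavy masses, so we have shown that it is possible, not that it is generic. As in earlier work, it refers to the running couplings at $\mu$; mass mixing with the $Z$ and non-logarithmic loop terms leave small leptonic amplitudes. We have used a common superpartner threshold, and have omitted the remaining Yukawa couplings, three-loop terms and high-scale threshold corrections. Finally, we have not constructed the theory above $M_U$. Given the large $\alpha_U$ and modest $M_U$ of our examples, it would have to suppress gauge-mediated proton decay as well as split the multiplets.

Within these limits, perturbative unification does not guarantee that an $E_6$ gauge boson will be visible in the dilepton channel.

\end{document}
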